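\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,bm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orho}{\overline{\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
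\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A L\'evy--Khinchin Theorem for Positive Energy Representations\\ of Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $v$ be a smooth vector field on a manifold $M$, with zero set $F$, and let $\s$ be a topologically perfect locally convex Lie algebra. We consider smooth projective unitary representations of groups of $\s$-valued currents on $M$ in which $v$ is implemented by a Hamiltonian that is bounded from below. Nothing is assumed about $F$ or about the dimension of $\s$. We show that the energy form of such a representation is the sum of a discrete part, carried by orbits of $v$, and a Gaussian part, carried by $F$. Along each orbit, the structure algebra is forced to be a compact Hilbert--Lie algebra. This extends the localization theorem of Janssens and Neeb to all flows and all such $\s$. For an arbitrary circle action on a compact manifold and a compact simple structure group, we classify the positive energy representations in terms of covariant representations of an explicit $C^*$-algebra. The vacuum representations correspond bijectively to L\'evy--Khinchin data, and they can be spread continuously over $F$.
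\end{abstract}

\section{Introduction}

A current group is a group of smooth maps from a manifold $M$ to a Lie group, and a gauge group is its analogue for a bundle of groups. A vector field $v$ on $M$ determines a time evolution of the current group. We study the smooth projective unitary representations that are of \emph{positive energy}, meaning that this evolution is implemented by a Hamiltonian whose spectrum is bounded from below. The basic examples come from loop groups of compact Lie groups \cite{PS}, and the general problem is to find out what other examples there are.

The main known result is the localization theorem of B.~Janssens and K.-H.~Neeb. For a one-parameter group of symmetries it reads as follows.

\begin{theorem}[\cite{JN}]\label{thm:JN}
Let $\mathcal G$ be the compactly supported gauge group of a principal bundle over $M$ whose structure group is finite-dimensional, $1$-connected and semisimple. Consider a flow of bundle automorphisms without fixed points in $M$. On the identity component of $\mathcal G$, every positive energy representation factors through the restriction to an invariant one-dimensional submanifold of $M$.
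\end{theorem}

Two hypotheses limit the scope of this theorem. The first is that the zero set $F$ of $v$ is empty. This excludes rotations about an axis and translations on a conformal compactification, and it always fails on a closed manifold of non-zero Euler characteristic. M.~Niestijl \cite{Ni} took up the fixed points by studying representations that factor through the jets at a single point. Under a spectral condition on the linearized flow, he proved that those of positive energy factor through the $2$-jets \cite[Thm.~8.1]{Ni}. Results for compactifications of Minkowski space are announced in \cite[Sec.~1.1]{JN}. The second hypothesis is that the structure group is finite-dimensional and semisimple. Infinite-dimensional structure groups appear in the theory of Hilbert loop groups \cite{Ne}, and in recent work on loop groups of area-preserving diffeomorphisms \cite{JW}.

We remove both hypotheses. The answer has the shape of the L\'evy--Khinchin formula in probability theory. The orbits of $v$ play the role of the jumps. They may accumulate at $F$, subject to a square-summability condition, and $F$ itself carries a Gaussian part which need not be discrete. The proof does not use Theorem~\ref{thm:JN}. It replaces the measurable extension and the Chern class argument of \cite{JN} by a short-distance limit.

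Several other works are close to ours. Positive energy representations for tori $M$ were studied in \cite{To}, and unitary highest weight modules of current algebras in \cite{JK}. The ground states of loop algebras on the line were determined in \cite{Ta}, where the correlation functions are computed by the same commutator method that we use in Section~\ref{sec:LK}. The principle that a representation is determined by its ground states is developed for Lie groups in \cite{Ni2}. The representations with a purely Gaussian datum are continuous tensor products of the kind treated in \cite{AHMTT}.

\subsubsection*{Structure of the paper}

Part~\ref{part:one} deals with an arbitrary vector field and an arbitrary perfect structure algebra. Section~\ref{sec:energy} recalls the basic energy inequality, and Section~\ref{sec:measure} shows that the energy form is given by a measure. We prove the L\'evy--Khinchin formula in Section~\ref{sec:LK} and derive localization from it in Section~\ref{sec:loc}. Part~\ref{part:two} specializes to circle actions and compact structure groups. After setting up notation in Section~\ref{sec:notation}, we analyze the ground states in Section~\ref{sec:ground} and complete the classification in Section~\ref{sec:class}. The appendix contains a computation of cocycles.

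\subsubsection*{Overview of main results}

The first results hold in the following setting. Let $G$ be a regular locally convex Lie group with Lie algebra $\g$, and let $\orho$ be a smooth projective unitary representation of $G$ that is of positive energy at $\bm d\in\g$. Let $\s$ be a real locally convex Lie algebra in which $[\s,\s]$ spans a dense subspace. We assume given a homomorphism
\[ C_c^\infty(M)\otimes\s\to\g,\qquad f\otimes X\mapsto fX,\qquad\text{such that}\quad [\bm d,fX]=(vf)X, \]
which is continuous in $f$ and in $X$ separately. The vector field $v$ need not be complete. The main example is $G=C_c^\infty(M,S)\rtimes\R$, for a Lie group $S$ with Lie algebra $\s$.

Let $\omega$ be a Lie algebra cocycle of $\orho$. The \emph{energy form} $q(fX):=\omega((vf)X,fX)$ depends only on the class of $\omega$. By an \emph{orbit} we mean a maximal integral curve $\gamma$ of $v$ in $M\setminus F$. Integrals $\int_\gamma dt$ are taken with respect to time, over one minimal period if $\gamma$ is periodic.

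\begin{restatable*}{theorem}{thmLK}\label{thm:LK}
For every orbit $\gamma$ there is a continuous, invariant, positive semidefinite symmetric bilinear form on $\s$, with seminorm $\|\cdot\|_\gamma$, and for every $X\in\s$ there is a Radon measure $\Sigma_X$ on $F$ with values in the positive semidefinite elements of $S^2TM$, such that
\[ q(fX)=\sum_\gamma\|X\|_\gamma^2\int_\gamma(vf)^2\,dt+\int_F\Sigma_X(df,df),\qquad f\in C_c^\infty(M). \]
For each $X$, only countably many orbits contribute. Moreover, there is an absolute constant $C_0$ such that
\[ \|[X,Y]\|_\gamma\le C_0\|X\|_\gamma\|Y\|_\gamma,\qquad X,Y\in\s. \]
\end{restatable*}

The last inequality says that $\|\cdot\|_\gamma$ completes to a Hilbert--Lie algebra with an invariant inner product. Positive energy thus accounts both for the one-dimensional base and for the compact structure group of loop group theory.

The second result describes the kernel. Let $\cI\subseteq C_c^\infty(M)$ be the span of the products $h\cdot vg$ with $h,g\in C_c^\infty(M)$, where $h$ and $dh$ vanish on $F$. This is an ideal containing $C_c^\infty(M\setminus F)$.

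\begin{restatable*}{theorem}{thmLoc}\label{thm:loc}
Let $X,Y\in\s$. If $f\in\cI$ vanishes on every orbit $\gamma$ with $\|X\|_\gamma\neq0$, then $f[X,Y]\in\ker d\orho$.
\end{restatable*}

For a compact simple structure group, we deduce a localization theorem for every flow on every principal bundle (Corollary~\ref{cor:bundle}). For $M=S^1$, we determine the structure groups that admit a loop group theory at all:

\begin{restatable*}{corollary}{corLoop}\label{cor:loop}
Let $S$ be a $1$-connected regular Lie group whose Lie algebra $\s$ is topologically perfect. Then $C^\infty(S^1,S)\rtimes\R$ has a positive energy representation that is non-trivial on the loop algebra if and only if $\s$ has a non-zero continuous homomorphism into the skew-hermitian Hilbert--Schmidt operators on a Hilbert space.
\end{restatable*}

For the third result, let the circle act on a compact manifold $M$, and let $\fk$ be a compact simple Lie algebra. We now write $G$ and $G_F$ for the $1$-connected Lie groups with Lie algebras $C^\infty(M,\fk)$ and $C^\infty(F,\fk)$. A \emph{L\'evy datum} $(k,\Sigma)$ consists of integers $k_\gamma\ge0$, one for each orbit, with $\sum_\gamma k_\gamma\,\mathrm{dist}(\gamma,F)^2<\infty$, and a finite measure $\Sigma$ on $F$ with values in the invariant positive semidefinite tensors normal to $F$. In Section~\ref{sec:notation} we attach to it a $C^*$-algebra
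\[ \cC(k,\Sigma)=C(\cB_\Sigma)\otimes\bigotimes_\gamma\cM_{k_\gamma} \]
with an action of $G_F$. Here $\cB_\Sigma$ is a compact convex set of $\fk$-valued tensor measures on $F$, and each $\cM_k$ is finite-dimensional.

\begin{restatable*}{theorem}{thmClass}\label{thm:class}
Every positive energy representation of $G$ has a L\'evy datum, and every L\'evy datum occurs. Restriction to the ground states is a bijection from the unitary equivalence classes of positive energy representations with datum $(k,\Sigma)$ onto those of smooth covariant representations of $(\cC(k,\Sigma),G_F)$. Corresponding representations have isomorphic commutants.
\end{restatable*}

\begin{restatable*}{corollary}{corVac}\label{cor:vac}
The positive energy representations of $G$ with a one-dimensional space of ground states are irreducible, and their equivalence classes are in bijection with the L\'evy data.
\end{restatable*}

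\begin{remark}
The group $G_F$ cannot be eliminated from Theorem~\ref{thm:class}, because each of its smooth projective unitary representations pulls back to a representation of $G$ with Hamiltonian zero. We do not classify those. For flows that are not periodic, we obtain the structure and localization theorems but no classification.
\end{remark}

\part{Arbitrary Flows and Structure Algebras}\label{part:one}

\section{Projective Representations and the Energy Inequality}\label{sec:energy}

We work in the setting of Theorem~\ref{thm:LK}. A projective unitary representation is \emph{smooth} if the rays with a smooth orbit map are dense. In that case it lifts to a smooth unitary representation $\rho$ of a central Lie group extension $\mathring G$ of $G$ by the circle \cite[Thm.~4.3]{JN19}. Let $\cD$ be the space of smooth vectors. Choose a continuous linear section $\xi\mapsto\mathring\xi$ of the Lie algebra extension, put $J(\xi):=-i\,d\rho(\mathring\xi)$, and extend $J$ complex linearly. On $\cD$ we have
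\begin{equation}\label{eq:comm}
i[J(\xi),J(\eta)]=J([\xi,\eta])+\omega(\xi,\eta)
\end{equation}
for a continuous cocycle $\omega$. Positive energy means that the section can be chosen with $H:=J(\bm d)\ge0$. We write
\[ D:=\ad_{\bm d},\qquad \dot J(\xi):=i[H,J(\xi)],\qquad \|\psi\|_H^2:=\langle\psi,(1+H)\psi\rangle. \]
The following is the Cauchy--Schwarz estimate of \cite{JN}; see also \cite[Lem.~4.3]{Ni}.

\begin{lemma}\label{lem:CS}
Let $\eta\in\g$ satisfy $[D\eta,\eta]=0$. Then $q(\eta):=\omega(D\eta,\eta)\ge0$, and
\[ |\langle\psi',\dot J(\eta)\psi\rangle|\le q(\eta)^{1/2}\|\psi'\|_H\|\psi\|_H,\qquad\psi,\psi'\in\cD. \]
\end{lemma}
\begin{proof}
By \eqref{eq:comm}, the commutator $i[\dot J(\eta),J(\eta)]$ is the scalar $q(\eta)$. For $s\in\R$ we therefore have
\[ 0\le\rho(e^{-s\mathring\eta})H\rho(e^{s\mathring\eta})=H+s\dot J(\eta)+\tfrac12s^2q(\eta). \]
Large $|s|$ shows that $q(\eta)\ge0$. Taking $s=\pm(2/q(\eta))^{1/2}$, or $s\to\pm\infty$ if $q(\eta)=0$, gives $\pm\dot J(\eta)\le q(\eta)^{1/2}(1+H)$. The estimate follows by polarization.
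\end{proof}

\section{The Energy Form as a Measure}\label{sec:measure}

The restriction of $\omega$ to the current algebra has the following form, as we verify in Appendix~\ref{app}. A \emph{current} is here a continuous linear functional on $\Omega^1_c(M)$.

\begin{lemma}\label{lem:cocycle}
There are currents $\lambda_{X,Y}$ and distributions $\beta_{X,Y}$ on $M$, bilinear in $X,Y\in\s$, such that
\[ \omega(fX,gY)=\tfrac12\lambda_{X,Y}(f\,dg-g\,df)+\beta_{X,Y}(fg). \]
In the variables $X,Y$, the form $\beta$ is alternating and $\lambda$ is symmetric and invariant. Moreover $\lambda_{X,Y}\circ L_v=0$.
\end{lemma}

\begin{proposition}\label{prop:measure}
For each $X\in\s$ there is a unique Radon measure $Q_X$ on $M$, with values in the positive semidefinite elements of $S^2TM$, such that $q(fX)=\int Q_X(df,df)$. On $M\setminus F$ there is a $v$-invariant positive measure $\mu_X$ with
\[ Q_X=\mu_X\,v\otimes v,\qquad\lambda_{X,X}(\alpha)=\int\alpha(v)\,d\mu_X. \]
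\end{proposition}
\begin{proof}
Write $\lambda=\lambda_{X,X}$. Since $\lambda$ kills $L_v(f\,df)=vf\,df+f\,d(vf)$, we have $q(fX)=\lambda(vf\,df)$. Define a distribution on symmetric $2$-tensors by $Q_X(\alpha\odot\alpha')=\frac12\lambda(\alpha(v)\alpha'+\alpha'(v)\alpha)$, so that $q(fX)=Q_X(df\odot df)$. For $u\in C_c^\infty(M)$ and a smooth real function $\phi$, Lemma~\ref{lem:CS} gives
\[ 0\le q(u\cos(N\phi)X)+q(u\sin(N\phi)X)=Q_X(du\odot du)+N^2Q_X(u^2\,d\phi\odot d\phi). \]
Letting $N\to\infty$ shows that $q$ determines $Q_X$, and that $u\mapsto Q_X(u\,d\phi\odot d\phi)$ is non-negative on squares. Such a distribution is a positive measure. Taking $\phi$ linear in a chart proves the first assertion.

In a flow box with coordinates $(t,y)$ and $v=\partial_t$, we have $Q_X(u\,dy^j\odot dy^j)=0$. By positivity the mixed components vanish too, so $\lambda(u\,dy^j)=0$. The remaining component is the positive measure $\mu_X(u)=\lambda(u\,dt)$. It is invariant because $\lambda$ is.
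\end{proof}

\section{The L\'evy--Khinchin Formula}\label{sec:LK}

\thmLK

\subsubsection*{Proof of Theorem~\ref{thm:LK}}

Fix a flow box $T\times B\subseteq M\setminus F$, where $T$ is a bounded open interval containing $0$ and $v=\partial_t$. By Proposition~\ref{prop:measure} and polarization, $\lambda_{X,Y}=(dt\otimes m_{X,Y})\,v$ on the box, for real measures $m_{X,Y}$ on $B$. We regard the transversal direction as part of the structure algebra, and put
\[ \h:=C_c^\infty(B)\otimes\s,\qquad\langle aX,bY\rangle:=\int ab\,dm_{X,Y}. \]
This is an invariant symmetric form on $\h$. For $u\in C_c^\infty(T)$ and $Y\in\h$, Lemma~\ref{lem:CS} applies to $uY$, and $q(uY)=\langle Y,Y\rangle\int(u')^2$. The form is thus positive semidefinite. We denote its seminorm by $\|\cdot\|$.

\begin{lemma}\label{lem:box}
After adding scalars to the operators $J(uY)$, we have for $u,w\in C_c^\infty(T)$ and $Y,Z\in\h$
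\begin{align}
[H,J(uY)]&=-iJ(u'Y),\label{eq:H}\\
i[J(uY),J(wZ)]&=J(uw[Y,Z])+\langle Y,Z\rangle\int uw'+\beta(Y,Z)\int uw,\label{eq:KM}
\end{align}
with $\beta$ alternating. For every $\psi\in\cD$ and $Y\in\h$ there is a constant $C$ such that
\begin{equation}\label{eq:bounds}
|\langle\psi,J(uY)\psi\rangle|\le C\|u\|_{L^2},\qquad\|J(uY)\psi\|\le C\|u\|_{H^1}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $u_0\in C_c^\infty(T)$ of integral $1$. Write $u=w'+(\int u)u_0$ with $w\in C_c^\infty(T)$, and replace $J(uY)$ by $\dot J(wY)+(\int u)J(u_0Y)$. This changes it by a scalar and yields \eqref{eq:H}. The cocycle changes by a coboundary, which only affects the $\beta$-term in Lemma~\ref{lem:cocycle}. By \eqref{eq:H} and the Jacobi identity, that term now vanishes on derivatives $(uw)'$. It is therefore a multiple of $\int uw$, which proves \eqref{eq:KM}.

For \eqref{eq:bounds} we may assume $\int u=0$. Lemma~\ref{lem:CS} then bounds $|\langle\psi',J(uY)\psi\rangle|$ by $\|Y\|\|u\|_{L^2}\|\psi'\|_H\|\psi\|_H$, which gives the first estimate. For $\phi=J(uY)\psi$ it also gives
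\[ \|\phi\|_H^2=\langle\phi,J(uY)(1+H)\psi-iJ(u'Y)\psi\rangle\le C\|u\|_{H^1}\|\phi\|_H, \]
and the second estimate follows.
\end{proof}

We now pass to short distances. The \emph{spectrum} of a Schwartz function $f(t)=\int\hat f(p)e^{ipt}dp$ is the support of $\hat f$. A \emph{cut-off} is a real function $\chi\in C_c^\infty(T)$ that equals $1$ near $0$. Put
\[ J_\eps(fY):=J\big(\chi\,f(\cdot/\eps)\,Y\big). \]
Products of cut-offs are cut-offs, and we do not record in the notation which one is used.

\begin{lemma}\label{lem:annihilate}
If the spectrum of $f$ is a compact subset of $(-\infty,0)$, then $\|J_\eps(fY)\psi\|=O(\eps^N)$ as $\eps\to0$, for all $N$ and all $\psi\in\cD$.
\end{lemma}
\begin{proof}
For $s\ge0$, let $u_s(t)=\chi(t)f((t-is)/\eps)$ and $r_s(t)=i\chi'(t)f((t-is)/\eps)$. Then $\partial_su_s=-iu_s'+r_s$. As $\chi'$ vanishes near $0$, there is $c>0$ with
\[ \|u_s\|_{H^1}\le C\eps^{-1}e^{-cs/\eps},\qquad\|r_s\|_{H^1}\le C_N\eps^Ne^{-cs/\eps}. \]
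Let $P_s=\sum_{j<N}(sH)^j/j!$ and $\Psi(s)=e^{-sH}J(u_sY)P_s\psi$. By \eqref{eq:H},
\[ \Psi'(s)=e^{-sH}\Big(J(r_sY)P_s\psi-\frac{s^{N-1}}{(N-1)!}J(u_sY)H^N\psi\Big). \]
The operators $e^{-sH}$ are contractions, so \eqref{eq:bounds} shows that $\Psi(s)\to0$ as $s\to\infty$, and that $\int_0^\infty\|\Psi'(s)\|ds=O(\eps^{N-1})$. Since $\Psi(0)=J_\eps(fY)\psi$, the claim follows.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:bracket}
There is an absolute constant $C_0$ such that $\|[Y,Z]\|\le C_0\|Y\|\|Z\|$ for all $Y,Z\in\h$.
\end{proposition}
\begin{proof}
Fix a unit vector $\psi\in\cD$ and a real Schwartz function $\varphi\ne0$ with spectrum in $[-\frac12,\frac12]$. Put $W=[Y,Z]$, $f_1=e^{4it}\varphi$, $f_2=e^{2it}\varphi$, and
\[ A_1=J_\eps(f_1Y),\qquad A_2=J_\eps(f_2Z),\qquad A_3=J_\eps(f_1f_2W). \]
By Lemma~\ref{lem:annihilate}, each $A_j^*\psi$ decays faster than any power of $\eps$. Because $\psi$ is a smooth vector, any fixed product of operators $J_\eps$ applied to $\psi$ grows at most like a power of $1/\eps$. We may therefore discard every matrix element in which some $A_j^*$ acts directly on $\psi$. By \eqref{eq:KM}, for Schwartz functions $f,g$ and $Y',Z'\in\h$,
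\begin{equation}\label{eq:scaled}
[J_\eps(\bar fY'),J_\eps(gZ')]=-iJ_\eps(\bar fg[Y',Z'])+\langle Y',Z'\rangle\,b(f,g)+o(1),\qquad b(f,g):=-i\int\bar fg',
\end{equation}
where $o(1)$ is a scalar. We compute three limits as $\eps\to0$.

First, $[A_j^*,A_j]$ is a scalar, and $\|A_j\psi\|^2=[A_j^*,A_j]+\|A_j^*\psi\|^2$. Hence
\[ \|A_3\psi\|^2\to6\|W\|^2\int\varphi^4,\qquad\|A_2\psi\|^2\to2\|Z\|^2\int\varphi^2. \]

Second, $\|A_1A_2\psi\|^2=[A_1^*,A_1]\,\|A_2\psi\|^2+\|A_1^*A_2\psi\|^2$. The function $\bar f_1f_2$ has spectrum in $[-3,-1]$, and $b(f_1,f_2)=0$. So \eqref{eq:scaled} and Lemma~\ref{lem:annihilate} give $A_1^*A_2\psi\to0$, and
\[ \|A_1A_2\psi\|^2\to8\|Y\|^2\|Z\|^2\Big(\int\varphi^2\Big)^2. \]

Third, $\langle A_3\psi,A_1A_2\psi\rangle$ has the same limit as $\langle\psi,[[A_3^*,A_1],A_2]\psi\rangle$. Applying \eqref{eq:scaled} twice produces a scalar and an operator $J_\eps(\cdot)$. The expectation of the latter tends to zero by the first estimate in \eqref{eq:bounds}. Since $\langle[W,Y],Z\rangle=\|W\|^2$ and $b(|f_1|^2f_2,f_2)=2\int\varphi^4$, we find
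\[ |\langle A_3\psi,A_1A_2\psi\rangle|\to2\|W\|^2\int\varphi^4. \]
The Cauchy--Schwarz inequality now gives the claim, with $C_0^2=12(\int\varphi^2)^2/\int\varphi^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LK}]
Write $m_X=m_{X,X}$. Apply Proposition~\ref{prop:bracket} to $aX$ and $aY$, and let $a\in C_c^\infty(B)$ approximate the indicator function of a relatively compact Borel set $E\subseteq B$. This gives
\begin{equation}\label{eq:atoms}
m_{[X,Y]}(E)\le C_0^2\,m_X(E)\,m_Y(E).
\end{equation}
If $E$ contains no atom of $m_X$, it can be partitioned into sets of arbitrarily small $m_X$-measure, and summing \eqref{eq:atoms} over the pieces gives $m_{[X,Y]}(E)=0$. So $m_{[X,Y]}$ is purely atomic. The square root of the mass that the non-atomic part of $m_X$ gives to a compact set is a continuous seminorm in $X$. It vanishes on commutators, hence on all of $\s$. Thus every $m_X$ is purely atomic.

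For the orbit $\gamma$ through $(0,y)$, consider the form $(X,Y)\mapsto m_{X,Y}(\{y\})$. Its value at $(X,X)$ is the density of $\mu_X$ along $\gamma$ with respect to time. This density is locally constant on $\gamma$, so the form depends only on $\gamma$. It is continuous, invariant and positive semidefinite, and \eqref{eq:atoms} with $E=\{y\}$ is the asserted inequality. Covering $M\setminus F$ by countably many flow boxes, we obtain $\mu_X=\sum_\gamma\|X\|_\gamma^2\,dt|_\gamma$, with countably many non-zero terms. Finally, let $\Sigma_X$ be the restriction of $Q_X$ to $F$.
\end{proof}

\section{Localization}\label{sec:loc}

\thmLoc

\begin{proof}
Fix orthogonal vectors $\psi,\psi'\in\cD$, and put $\ell(f)=\langle\psi',J(f[X,Y])\psi\rangle$. It suffices to show that $\ell(f)=0$ for every such pair, since $J(f[X,Y])$ is then a scalar.

Let $h,g,e\in C_c^\infty(M)$ with $e=1$ on the support of $h$. The Leibniz rule gives
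\[ (h\cdot vg)[X,Y]=[D(hgX),eY]-[D(hX),gY]. \]
So, up to a scalar, $J((h\cdot vg)[X,Y])$ equals $i[\dot J(hgX),J(eY)]-i[\dot J(hX),J(gY)]$. By Lemma~\ref{lem:CS},
\begin{equation}\label{eq:ell}
|\ell(h\cdot vg)|\le C\big(q(hgX)^{1/2}+q(hX)^{1/2}\big),
\end{equation}
where $C$ depends on $g$ and $e$ but not on $h$.

Suppose first that $f$ is supported in $M\setminus F$. By a partition of unity we may assume that it is supported in a flow box, so that $f=f\cdot vg$ for a suitable $g$. Theorem~\ref{thm:LK} gives $q(fX)=q(fgX)=0$, and hence $\ell(f)=0$.

In general, write $f=\sum_ah_a\cdot vg_a$ as in the definition of $\cI$. Choose smooth functions $\chi_\eps$ that equal $1$ near $F$, vanish at distance more than $\eps$ from $F$, and satisfy $0\le\chi_\eps\le1$ and $|d\chi_\eps|\le C/\eps$ on the supports of the $h_a$. By the first case, $\ell(f)=\sum_a\ell(\chi_\eps h_a\cdot vg_a)$. Within distance $\eps$ of $F$ we have $h_a=O(\eps^2)$ and $dh_a=O(\eps)$. So the differentials of $\chi_\eps h_a$ and $\chi_\eps h_ag_a$ are uniformly $O(\eps)$. Since $Q_X$ is a measure, \eqref{eq:ell} gives $\ell(f)=O(\eps)$.
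\end{proof}

\subsection{The Case Where the Structure Group Is Compact}

\begin{corollary}\label{cor:bundle}
Let $\mathcal G$ be the compactly supported gauge group of a principal bundle over $M$ with compact connected simple structure group $K$. Consider any smooth flow of bundle automorphisms, covering the flow of $v$, and a positive energy representation $\orho$ of $\mathcal G\rtimes\R$. There is an invariant one-dimensional submanifold $S$ of $M\setminus F$, closed in $M\setminus F$, with the following properties.
\begin{enumerate}
\item The integral of $|v|^2\,dt$ over $S$ is finite on compact subsets of $M$.
\item If $f\in\cI$ vanishes on $S$, then $f\xi\in\ker d\orho$ for all $\xi\in\mathrm{Lie}(\mathcal G)$.
\end{enumerate}
In particular, if $F$ is a submanifold whose vanishing ideal is generated by the components of $v$, then $d\orho(\xi)$ depends only on $\xi|_S$ and on the $2$-jet of $\xi$ along $F$.
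\end{corollary}
\begin{proof}
Let $U$ be a relatively compact open subset of a trivializing chart. There, the generator $\bm d$ acts as $v+\ad_\sigma$ for a function $\sigma$ with values in $\fk=\mathrm{Lie}(K)$. Since $\int_K\Ad_k\,dk=0$, some finite convex combination $\sum c_a\Ad_{k_a}$ vanishes. Choose $g_a\in\mathcal G$ equal to the constant $k_a$ on $U$, and put $\bm d'=\sum c_a\Ad_{g_a}\bm d$. Then $\orho$ is of positive energy at $\bm d'$, and $\bm d'$ acts on $C_c^\infty(U)\otimes\fk$ as $v$. So Theorems~\ref{thm:LK} and~\ref{thm:loc} apply on $U$.

Let $\kappa$ be an invariant inner product on $\fk$. Every invariant form is a multiple of $\kappa$, so $\lambda_{X,Y}=\kappa(X,Y)\lambda$ for a single current $\lambda$. For a section $\xi$ we have $\omega(f\xi,g\xi)=\frac12\lambda(\kappa(\xi,\xi)(f\,dg-g\,df))$. Hence $\lambda$ is independent of the trivialization and is defined on all of $M$. Let $S$ be its support in $M\setminus F$.

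Write $\|X\|_\gamma^2=c_\gamma\kappa(X,X)$. The inequality in Theorem~\ref{thm:LK} bounds the non-zero $c_\gamma$ from below by a positive constant. As $\mu_X$ is locally finite, $S$ meets each small flow box in finitely many segments. The first property holds because $Q_X$ is locally finite. The second follows from Theorem~\ref{thm:loc} by a partition of unity. Under the last hypothesis, $\cI$ contains all compactly supported functions whose $2$-jet vanishes along $F$.
\end{proof}

For $F=\emptyset$ this is the Lie algebra form of Theorem~\ref{thm:JN} for compact simple $K$. For a non-compact simple Lie algebra $\s$, all $\|\cdot\|_\gamma$ vanish, and Theorem~\ref{thm:loc} shows that currents supported off $F$ act trivially.

\subsection{The Case Where $M=S^1$}

\corLoop

\begin{proof}
There is a single orbit $\gamma$, and $\cI=C^\infty(S^1)$. If $\|\cdot\|_\gamma=0$, then Theorem~\ref{thm:loc} puts a dense subspace of the loop algebra in the kernel. Otherwise, the completion of $\s$ for $\|\cdot\|_\gamma$ is a non-zero, topologically perfect Hilbert--Lie algebra with an invariant inner product. By Schue's theorem (\cite{Sc}, see \cite[Sec.~1]{Ne}), it is an orthogonal direct sum of simple ideals. Each of them is either finite-dimensional and compact, or consists of the skew-hermitian Hilbert--Schmidt operators on a real, complex or quaternionic Hilbert space. Projecting to one of these ideals gives the required homomorphism.

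Conversely, such a homomorphism integrates to a homomorphism from $S$ to the group of unitaries $u$ for which $u-1$ is Hilbert--Schmidt. The loop group of the latter has positive energy representations of non-zero level \cite{Ne}, and we pull one of them back.
\end{proof}

\begin{example}
Let $\s=C^\infty(S^2)/\R$ with the Poisson bracket, the Lie algebra of the area-preserving diffeomorphisms. Central extensions of the corresponding loop group are studied in \cite{JW}. None of them has a positive energy representation of non-zero level.

To see this, let $V_l$ be the spherical harmonics of degree $l$. The bracket with the height function is bounded for $\|\cdot\|_\gamma$, but it has an eigenvalue proportional to $l$ on the complexification of $V_l$. So the null ideal of $\|\cdot\|_\gamma$ contains $V_l$ for large $l$. It then contains the rotation-invariant space spanned by $\{V_l,V_l\}$. This space is not $L^2$-orthogonal to $V_1$, because $V_1$ acts non-trivially on $V_l$, so it contains $V_1$. Since $V_1$ generates a dense ideal, $\|\cdot\|_\gamma=0$.
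\end{example}

\part{Positive Energy Representations for Circle Actions}\label{part:two}

\section{Notation}\label{sec:notation}

Let $\T=\R/2\pi\Z$ act smoothly on a compact manifold $M$, with generator $v$, and fix an invariant metric. Then $F$ is a closed submanifold. Let $E$ be its normal bundle, and fix a closed invariant tubular neighborhood $p:U\to F$. We put $r_\gamma=\mathrm{dist}(\gamma,F)$, with $r_\gamma=1$ if $F$ is empty.

Let $K$ be a $1$-connected compact simple Lie group. We normalize the invariant inner product $\kappa$ on $\fk$ so that the coroot $h_\theta$ of the highest root has squared length $2$. From now on $\g=C^\infty(M,\fk)$ and $\g_F=C^\infty(F,\fk)$, and $G$ and $G_F$ are the corresponding $1$-connected groups. A \emph{positive energy representation of $G$} is the restriction of a smooth projective unitary representation of $G\rtimes\R$ that is of positive energy at the generator of $\R$.

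A complex function $f$ has \emph{weight} $n$ if $vf=inf$. Let $I^m$ be the ideal of functions that vanish to order $m$ on $F$, and put $I=I^1$ and $\n=I\otimes\fk$. Functions of non-zero weight lie in $I$, and invariant functions in $I$ lie in $I^2$. We write $\n_0$ for the invariant elements of $\n$, and $\n_+$ for the span of the elements of $\n_\C$ of positive weight.

\begin{lemma}\label{lem:generators}
There are finitely many functions $u_b$ of non-zero weights $n_b$, and continuous linear operators $T_b$, such that $f=\sum_bu_bT_bf$ for $f\in I$. The operator $T_b$ lowers weights by $n_b$ and maps $I^3$ into $I^2$.
\end{lemma}
\begin{proof}
Use an invariant partition of unity. Near a point of $F$, take for the $u_b$ complex linear normal coordinates of definite weight, together with their conjugates, and apply Hadamard's formula. Near an orbit outside $F$, divide by a non-vanishing function of non-zero weight.
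\end{proof}

\begin{definition}
A \emph{L\'evy datum} $(k,\Sigma)$ consists of integers $k_\gamma\ge0$ with $\sum_\gamma k_\gamma r_\gamma^2<\infty$, and a finite measure $\Sigma$ on $F$ with values in the $\T$-invariant positive semidefinite elements of $S^2E$. An orbit is \emph{charged} if $k_\gamma\neq0$.
\end{definition}

Let $d^\perp f$ be the normal derivative of $f$ along $F$, and let $L$ be the automorphism of $E^*$ given by $L\,d^\perp f=d^\perp(vf)$. We define
\[ \omega_\gamma(\xi,\eta)=\frac1{2\pi}\oint_\gamma\kappa(\xi,d\eta),\qquad\omega_\Sigma(\xi,\eta)=\int_F(\Sigma\otimes\kappa)(L^{-1}d^\perp\xi,d^\perp\eta). \]
Both are of the form $\lambda(\kappa(\xi,d\eta))$ for a closed invariant current $\lambda$. For $\omega_\Sigma$, this current is the boundary of the bivector measure $\Sigma(L^{-1}\cdot,\cdot)$. The series $\sum k_\gamma\omega_\gamma$ converges by Stokes' theorem, since an orbit in $U$ bounds a disc of area $O(r_\gamma^2)$.

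\begin{definition}
Let $\cB_\Sigma$ be the set of real linear functionals $\nu$ on $\n_0$ such that, for every $\zeta\in\n_\C$ of positive weight,
\begin{equation}\label{eq:B}
\|\zeta\|_\nu^2:=-i\big(\omega_\Sigma(\bar\zeta,\zeta)+\nu([\bar\zeta,\zeta])\big)\ge0.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:B}
Every $\nu\in\cB_\Sigma$ vanishes on $\n_0\cap(I^3\otimes\fk)$. The set $\cB_\Sigma$ is convex, contains $0$, and is compact in the topology of pointwise convergence.
\end{lemma}
\begin{proof}
Put $|f|_\Sigma^2=\int\Sigma(d\bar f,df)$. Let $f$ have weight $n>0$, and let $W\in\fk_\C$. Applying \eqref{eq:B} to $fW$ and $f\bar W$ gives
\[ |\nu(|f|^2[\bar W,W])|\le n^{-1}\kappa(\bar W,W)|f|_\Sigma^2. \]
The elements $i[\bar W,W]$ span $\fk$. Polarization therefore gives $|\nu(\bar ff'X)|\le C\|X\||f|_\Sigma|f'|_\Sigma$ for $f,f'$ of the same positive weight, with $C$ independent of $\nu$. By Lemma~\ref{lem:generators}, an invariant function in $I$ is a sum of such products $\bar ff'$, so $\cB_\Sigma$ is pointwise bounded. If the function lies in $I^3$, one factor of each product lies in $I^2$ and has seminorm zero. The other assertions are clear.
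\end{proof}

For an integer $k\ge0$, let $\cM_k=\bigoplus\mathrm{End}(V_\mu)$, where $V_\mu$ runs over the irreducible representations of $K$ whose highest weight satisfies $\mu(h_\theta)\le k$. We define
\[ \cC=\cC(k,\Sigma):=C(\cB_\Sigma)\otimes\bigotimes_\gamma\cM_{k_\gamma}. \]
For $X\in\fk$, let $\tau_\gamma(X)\in\cM_{k_\gamma}$ be $-i$ times the action of $X$. Its norm is at most $Ck_\gamma\|X\|$. An element $\xi\in\n_0$ takes on $\gamma$ a constant value $\xi(\gamma)=O(r_\gamma^2)$. Writing $\hat\xi(\nu)=\nu(\xi)$, we obtain a norm convergent series
\begin{equation}\label{eq:J0}
J_0(\xi):=\hat\xi+\sum_\gamma\tau_\gamma(\xi(\gamma))\in\cC.
\end{equation}
We have $i[J_0(\xi),J_0(\eta)]=J_0([\xi,\eta])$ by Lemma~\ref{lem:B}. The $J_0(\xi)$ generate $\cC$ as a unital $C^*$-algebra, since each charged orbit can be separated from $F$ and from the others by an invariant function.

An element $h\in G_F$ acts on $\cC$ through the map $h\circ p:U\to K$. It acts on $\cB_\Sigma$ by the coadjoint action, on the factor of an orbit $\gamma\subseteq U$ by conjugation with $h(p(\gamma))$, and trivially on the other factors. A \emph{smooth covariant representation} $(\varpi,\overline\pi)$ consists of a unital representation $\varpi$ of $\cC$ and a smooth projective unitary representation $\overline\pi$ of $G_F$ on the same Hilbert space, such that $\pi(h)\varpi(c)\pi(h)^{-1}=\varpi(h\cdot c)$.

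\section{Ground States}\label{sec:ground}

Let $\orho$ be a positive energy representation of $G$ on $\cH$. By averaging over $K$, we choose the section of Section~\ref{sec:energy} to be $K$-equivariant on $\g$. Equivalently,
\begin{equation}\label{eq:normal}
J([X,\xi])=i[J(X),J(\xi)]\qquad\text{for constant }X\in\fk\text{ and }\xi\in\g.
\end{equation}
This determines $J$ on $\g$, because $[\fk,\g]$ spans $\g$. The cocycle is then $K$-invariant and vanishes on constants. In Lemma~\ref{lem:cocycle} this forces $\beta=0$, and
\[ \omega(\xi,\eta)=\lambda(\kappa(\xi,d\eta)) \]
for a closed invariant current $\lambda$. Since $\g$ is perfect, it follows that $\dot J(\xi)=J(v\xi)$.

\begin{lemma}\label{lem:minimal}
The time evolution of $\rho(\mathring G)$ is implemented by a self-adjoint operator $H$ with spectrum in $\{0,1,2,\dots\}$ whose kernel $\cH_0$ generates $\cH$ under $\mathring G$. The $G$-smooth vectors are dense in each eigenspace $\cH_m$ of $H$.
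\end{lemma}
\begin{proof}
For the given Hamiltonian, $e^{2\pi iH}$ commutes with $\rho(\mathring G)$, since $G$ is connected and $\g$ is perfect. Subtracting the fractional part of $H$, we may assume that its spectrum consists of non-negative integers. Let $\mathcal K_m$ be the closed $\mathring G$-invariant subspace generated by the eigenspaces with eigenvalue at most $m$. Subtracting $m$ on $\mathcal K_m\ominus\mathcal K_{m-1}$ gives the desired operator.

If $\psi$ is $G$-smooth, so is its projection $\frac1{2\pi}\int_0^{2\pi}e^{it(H-m)}\psi\,dt$ to $\cH_m$. Indeed, $\rho(g)e^{itH}\psi=e^{itH}\rho(\alpha_{-t}g)\psi$ for the smooth action $\alpha$ of $\R$ on $\mathring G$, and we may differentiate in $g$ under the integral.
\end{proof}

From now on $H$ denotes this operator, and the elements of $\cH_0$ are called \emph{ground states}.

By a \emph{graded module} we mean an orthogonal algebraic direct sum $\cE=\bigoplus_{m\ge0}\cE_m$ of pre-Hilbert spaces, with operators $J(\zeta):\cE_m\to\cE_{m+n}$ for $\zeta\in\n_\C$ of weight $n$. We require that $J(\bar\zeta)$ be adjoint to $J(\zeta)$, and that \eqref{eq:comm} hold for a continuous cocycle. We let $H=m$ on $\cE_m$. The $G$-smooth vectors in the $\cH_m$ form an example. The first step of the following proof is the usual energy bound for oscillators, cf.\ \cite{BSM}.

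\begin{lemma}\label{lem:energybounds}
For every graded module and every $s\in\R$ there is a continuous seminorm $p_s$ on $\n$ with
\[ \|(1+H)^sJ(\xi)\phi\|\le p_s(\xi)\|(1+H)^{s+1}\phi\|,\qquad\phi\in\cE. \]
In particular, $J$ extends to a projective representation of $\n$ on $\bigcap_s\mathrm{dom}(H^s)$.
\end{lemma}
\begin{proof}
Let $f$ have weight $n>0$, let $X\in\fk$, and put $a=J(\bar fX)$. Then $[a,a^*]=c$ is a scalar, bounded by the square of a continuous seminorm of $fX$. Let $b_m$ be the norm of $a$ on $\cE_m$. We have $b_m=0$ for $m<n$, and
\[ b_{m+n}^2\le\|a^*|_{\cE_m}\|^2\le b_m^2+|c|. \]
So $a$ and $a^*$ have norm at most $(|c|(m+1))^{1/2}$ on $\cE_m$.

For invariant $f\in I$, Lemma~\ref{lem:generators} gives $f[X,Y]=\sum_b[u_bX,(T_bf)Y]$. By \eqref{eq:comm} and the first step, the norm of $J(f[X,Y])$ on $\cE_m$ is at most $m+1$ times a continuous seminorm of $f$. The claim follows by summing over the Fourier components of $\xi$, which decay rapidly in every continuous seminorm.
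\end{proof}

Thus operators of definite weight extend to bounded maps between the $\cH_m$. The same bounds hold for $[H,J(\xi)]=-iJ(v\xi)$. By Nelson's commutator theorem \cite[Thm.~X.37]{RS}, each $J(\xi)$ with $\xi\in\n$ is essentially self-adjoint on every core for $H$.

\begin{proposition}\label{prop:datum}
There is a unique L\'evy datum $(k,\Sigma)$ such that $\omega-\sum_\gamma k_\gamma\omega_\gamma-\omega_\Sigma$ is the pull-back of a cocycle on $\g_F$. If $\xi$ vanishes near $F$ and on all charged orbits, then $J(\xi)=0$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:LK}, and write $\|X\|_\gamma^2=\frac{k_\gamma}{2\pi}\kappa(X,X)$ and $\Sigma_X=\kappa(X,X)\Sigma$. For the moment $k_\gamma\ge0$ is real, and its non-zero values are bounded away from $0$. The integral $\int_\gamma|v|^2dt$ is comparable to $r_\gamma^2$, so $\sum k_\gamma r_\gamma^2<\infty$. The measure $\Sigma$ is invariant because $q$ is. Since $q(fX)=0$ for invariant $f$, it takes values in $S^2E$. Uniqueness follows from Proposition~\ref{prop:measure}. The last assertion follows from Theorem~\ref{thm:loc} and \eqref{eq:normal}.

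Let $\lambda'$ be the closed invariant current of $\omega-\sum k_\gamma\omega_\gamma-\omega_\Sigma$. The form $\lambda'(vf\,dg)$ is symmetric and vanishes on the diagonal, so it is zero. Thus $\lambda'(f\,dg)=0$ whenever $f$ has non-zero weight. If $u$ and $f$ both have non-zero weight, then
\[ uf\,dg=u\,d(fg)+f\,d(ug)-d(ufg) \]
is killed by $\lambda'$ as well. By Lemma~\ref{lem:generators} and Fourier expansion, $\lambda'(f\,dg)=0$ for all $f\in I$. So the corresponding cocycle factors through $\g/\n=\g_F$.

It remains to prove integrality. A charged orbit $\gamma$ has an invariant neighborhood, disjoint from $F$, that meets no other charged orbit. For $\xi$ supported there, $J(\xi)$ depends only on $\xi|_\gamma$. This gives a unitary action of the affine Lie algebra of $\gamma$ at level $k_\gamma$. Its constant loops act on $\cH_0$ by bounded operators and integrate to a representation of $K$. Each irreducible summand $V_\mu$ generates a unitary highest weight module. Hence $k_\gamma\in\Z$ and $\mu(h_\theta)\le k_\gamma$ \cite[Ch.~9]{PS}.
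\end{proof}

\begin{proposition}\label{prop:ground}
There is a unique unital representation $\varpi$ of $\cC(k,\Sigma)$ on $\cH_0$ such that $J(\xi)|_{\cH_0}=\varpi(J_0(\xi))$ for $\xi\in\n_0$.
\end{proposition}
\begin{proof}
The end of the previous proof provides commuting representations of the $\cM_{k_\gamma}$ on $\cH_0$. We denote the images of $\tau_\gamma(X)$ by the same symbol, and put
\[ J_F(\xi):=J(\xi)|_{\cH_0}-\sum_\gamma\tau_\gamma(\xi(\gamma)),\qquad\xi\in\n_0. \]
By Proposition~\ref{prop:datum}, $J_F(\xi)=0$ if $\xi$ vanishes near $F$. Let $\chi_\eps:M\to[0,1]$ be invariant, equal to $1$ near $F$, with supports shrinking to $F$. By dominated convergence, $J_F(\xi)$ is the norm limit of $J(\chi_\eps\xi)|_{\cH_0}$, and also of $J(\chi_\eps^2\xi)|_{\cH_0}$.

Let $\zeta$ have positive weight. Then $J(\chi_\eps\bar\zeta)$ kills $\cH_0$, so on $\cH_0$ we have
\[ 0\le[J(\chi_\eps\bar\zeta),J(\chi_\eps\zeta)]=-i\big(J(\chi_\eps^2[\bar\zeta,\zeta])+\omega(\chi_\eps\bar\zeta,\chi_\eps\zeta)\big). \]
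The cocycle term tends to $\omega_\Sigma(\bar\zeta,\zeta)$, again by dominated convergence. Hence
\begin{equation}\label{eq:JF}
-i\big(J_F([\bar\zeta,\zeta])+\omega_\Sigma(\bar\zeta,\zeta)\big)\ge0.
\end{equation}
The expectation of $J_F$ in any unit vector thus lies in $\cB_\Sigma$. By Lemma~\ref{lem:B}, $J_F$ vanishes on the invariant elements of $I^3\otimes\fk$.

Now let $\xi,\eta\in\n_0$. The cocycle vanishes on $\n_0$, and $[\xi,\eta]\in I^4\otimes\fk$. Therefore
\[ i[J_F(\xi),J(\eta)|_{\cH_0}]=\lim_{\eps\to0}J(\chi_\eps[\xi,\eta])|_{\cH_0}=J_F([\xi,\eta])=0. \]
So the bounded self-adjoint operators $J_F(\xi)$ commute with the $\tau_\gamma$ and with each other. By \eqref{eq:JF}, their joint spectrum lies in $\cB_\Sigma$. They define a representation of $C(\cB_\Sigma)$, which combines with those of the $\cM_{k_\gamma}$ to give $\varpi$. It is unique because $J_0(\n_0)$ generates $\cC$.
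\end{proof}

\section{The Classification}\label{sec:class}

\thmClass

\subsubsection*{Proof of Theorem~\ref{thm:class}}

The first assertion is Proposition~\ref{prop:datum}. Fix a L\'evy datum, and let $M'$ be the union of $U$ and the finitely many charged orbits outside $U$. Let $G'$ be the $1$-connected group with Lie algebra $C^\infty(M',\fk)$. The restriction map $G\to G'$ has smooth local sections, obtained from an extension operator and the exponential charts. Its kernel is connected, because $G'$ is simply connected, and so it is generated by exponentials. By Proposition~\ref{prop:datum}, the positive energy representations with datum $(k,\Sigma)$ factor through $G'$.

We may therefore replace $M$ by $M'$. The cocycles and the map $J_0$ descend, and Lemmas~\ref{lem:generators} and~\ref{lem:energybounds} remain valid. Embed $\g_F$ by pulling back along $p$ and extending by zero outside $U$. Then
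\[ G'=N\rtimes G_F,\qquad N=\{g\in C^\infty(M',K):g|_F=1\}. \]
The group $N$ has Lie algebra $\n$. It is $1$-connected, being the product of a contractible group and finitely many loop groups. The subgroup $G_F$ commutes with the time evolution. Its adjoint action on $\n$ preserves the weights and the cocycle $\sum k_\gamma\omega_\gamma+\omega_\Sigma$, and $J_0(\Ad_h\xi)=h\cdot J_0(\xi)$.

\begin{proposition}\label{prop:unique}
Let $\orho$ have datum $(k,\Sigma)$, and let $\overline\pi$ be the restriction of $\orho|_{G_F}$ to $\cH_0$. Then $(\varpi,\overline\pi)$ is a smooth covariant representation. It determines $\orho$ up to equivalence and has the same commutant.
\end{proposition}
\begin{proof}
The group $G_F$ commutes with $H$, so it preserves $\cH_0$. It acts smoothly there by Lemma~\ref{lem:minimal}. By Proposition~\ref{prop:datum} we have $\omega(\g_F,\n)=0$, so $\rho(h)J(\xi)\rho(h)^{-1}=J(\Ad_h\xi)$ for $\xi\in\n$. This proves covariance.

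Let $\cH'$ be the closed span of the vectors $J(\zeta_1)\cdots J(\zeta_l)\psi$, where $\psi\in\cH_0$, $l\ge0$ and the $\zeta_j$ have positive weight. It is invariant under $G_F$, under $H$, and by \eqref{eq:comm} under all $J(\zeta)$ with $\zeta\in\n_\C$ of definite weight. Its projection commutes with the essentially self-adjoint operators $J(\xi)$, $\xi\in\n$, so it is also invariant under $N$. Lemma~\ref{lem:minimal} gives $\cH'=\cH$.

The inner products of the spanning vectors are determined by \eqref{eq:comm} and $\varpi$. So a unitary equivalence between the covariant representations of $\orho$ and $\orho'$ extends uniquely to a unitary that intertwines the operators $J(\zeta)$ and $H$. This unitary intertwines the actions of $G_F$, and by essential self-adjointness also those of $N$.

Conversely, a unitary equivalence between $\orho$ and $\orho'$ intertwines the operators $J$, because they are characterized by \eqref{eq:normal}. Since $\cH_0$ is the orthogonal complement of the ranges of the $J(\zeta)$ with $\zeta\in\n_+$, the equivalence restricts to the ground states. Applying both directions to the unitaries in the commutants proves the last assertion.
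\end{proof}

For the converse we use the integration theorem of Toledano Laredo \cite{TL}. It states that a projective unitary representation of the Lie algebra of a $1$-connected group $N$, for which $J(\xi)$ and $[H,J(\xi)]$ satisfy the bounds of Lemma~\ref{lem:energybounds}, integrates to a projective unitary representation of $N$. The vectors in $\bigcap_s\mathrm{dom}(H^s)$ are smooth for the resulting central extension.

\begin{proposition}\label{prop:exist}
Every smooth covariant representation $(\varpi,\overline\pi)$ of $(\cC(k,\Sigma),G_F)$ arises from a positive energy representation of $G$ with datum $(k,\Sigma)$.
\end{proposition}
\begin{proof}
Let $\cH_0$ be its Hilbert space, and give $\n$ the cocycle $\sum k_\gamma\omega_\gamma+\omega_\Sigma$. Let $\n_0$ act on $\cH_0$ by $\varpi\circ J_0$, and the elements of negative weight by zero. Form the induced module $U(\n_+)\otimes\cH_0$. For $x,y\in U(\n_+)$, bring $x^*y$ into normal order using \eqref{eq:comm}, discard the terms that contain an element of non-zero weight, and apply $J_0$. Call the result $(x,y)\in\cC$. The induced module carries the invariant hermitian form
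\[ \langle x\otimes\psi,y\otimes\psi'\rangle=\langle\psi,\varpi((x,y))\psi'\rangle. \]
We claim that every finite matrix $((x_a,x_b))_{a,b}$ over $\cC$ is positive.

Suppose first that only finitely many orbits are charged. It suffices to test positivity in the irreducible representations of $\cC$. These are given by a point $\nu\in\cB_\Sigma$ and a representation $V_{\mu_\gamma}$ for each charged orbit. Let $\mathcal F_\nu$ be the bosonic Fock space over $\n_+$ with the semidefinite form \eqref{eq:B}, different weights being orthogonal. Let the elements of positive and negative weight act by creation and annihilation operators, and $\n_0$ by the scalars $\nu$. By Lemma~\ref{lem:B}, elements of $I^2\otimes\fk_\C$ of non-zero weight act by zero, and so does $[\n_0,\n_0]$. Hence \eqref{eq:comm} holds with the cocycle $\omega_\Sigma$. Tensor $\mathcal F_\nu$ with the unitary highest weight modules of level $k_\gamma$ and lowest energy space $V_{\mu_\gamma}$, pulled back from the charged orbits. The matrix in question is a Gram matrix in this unitary module, so it is positive.

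In general, truncate $k$ to finitely many orbits. Each $(x_a,x_b)$ is a fixed polynomial in finitely many values of the cocycle and of $J_0$, and these values converge in norm as the truncation is removed. This proves the claim.

The quotient by the null vectors is a graded module with lowest piece $\cH_0$. Let $\cH$ be its completion. By Lemma~\ref{lem:energybounds} and the integration theorem, $N$ acts projectively on $\cH$. By covariance, the formula
\[ \pi(h)\,J(\zeta_1)\cdots J(\zeta_l)\psi:=J(\Ad_h\zeta_1)\cdots J(\Ad_h\zeta_l)\,\pi(h)\psi \]
extends $\overline\pi$ to a projective unitary representation of $G_F$ on $\cH$ that commutes with $H$. Together with $e^{itH}$, we obtain a projective unitary representation of $(N\rtimes G_F)\rtimes\R$ with $H\ge0$.

To see that it is smooth, let $\psi$ be smooth for $\pi$. By Lemma~\ref{lem:energybounds}, the displayed vector depends smoothly on $h$ in the central extension of $G_F$, and it stays in one eigenspace $\cH_m$. The action map $\mathring N\times\cH_m\to\cH$ is smooth, because its derivatives $\rho(g)J(\xi_1)\cdots J(\xi_j)\phi$ are jointly continuous by the same lemma. So the linear combinations of the vectors $J(\zeta_1)\cdots J(\zeta_l)\psi$ give a dense set of smooth rays.

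The operators $J(\xi)$ that we constructed satisfy \eqref{eq:normal} for $\xi\in\n$, and $\cH_0=\ker H$ is generating. Hence the representation has datum $(k,\Sigma)$, and its covariant representation is $(\varpi,\overline\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Propositions~\ref{prop:unique} and~\ref{prop:exist} give the bijection and the statement on commutants. For any datum, the point $0\in\cB_\Sigma$ and the trivial representations of $K$ define a $G_F$-invariant character of $\cC$. Together with the trivial representation of $G_F$ it is covariant, so every datum occurs.
\end{proof}

\subsection{Vacuum Representations and Examples}

\corVac

\begin{proof}
A one-dimensional covariant representation is the same as a $G_F$-invariant character of $\cC$. A character selects the trivial representation in each $\cM_{k_\gamma}$, and a point $\nu\in\cB_\Sigma$. Invariance under the constant maps forces $\nu=0$, because $\fk$ has no invariant linear functionals. So there is exactly one such representation for each datum, and its commutant is trivial.
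\end{proof}

\begin{example}
Let $\T$ rotate the coordinate $z$ on the sphere $M=S^d\subseteq\C\oplus\R^{d-1}$, so that $F=S^{d-2}$. Then $\Sigma$ amounts to a finite positive measure $\sigma$ on $F$, which we normalize by $\sigma(u)=\int u\,\Sigma(d\bar z,dz)$. Writing $\nu(|z|^2\eta)=\int_F\kappa(a,\eta)\,d\sigma$, condition \eqref{eq:B} becomes
\[ \cB_\Sigma=\{a\in L^\infty(F,\sigma;\fk):\|\ad_{a(x)}\|\le1\text{ almost everywhere}\}. \]

For $k=0$, the vacuum representation acts on the Fock space over $L^2(F,\sigma;\fk_\C)$. If $\sigma$ has full support, it is non-trivial on the currents supported in any open set that meets $F$. So irreducible positive energy representations can be spread over a submanifold of codimension two, in every dimension.

If instead $\sigma$ is a point mass, then $L^2$ of a non-zero adjoint orbit in $\cB_\Sigma$ is a smooth covariant representation in which $|z|^2X$ acts by a non-constant function. The order of the jets in Corollary~\ref{cor:bundle} therefore cannot be lowered.
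\end{example}

\begin{remark}
Any lift of the circle action to a flow on the trivial bundle $M\times K$ has a generator of the form $v+\ad_\sigma$. The averaging in the proof of Corollary~\ref{cor:bundle} can then be done with global constants. Consequently, the positive energy representations for every such lift are among those listed in Theorem~\ref{thm:class}.
\end{remark}

\appendix
\part*{Appendix}
\section{Cocycles on Current Algebras}\label{app}

Cocycles on current algebras with a general structure algebra were described by Neeb and Wagemann \cite{NW}. We include the short argument for the case that we need.

\begin{proof}[Proof of Lemma~\ref{lem:cocycle}]
Put $b_{X,Y}(f,g)=\omega(fX,gY)$. The cocycle identity reads
\begin{equation}\label{eq:coc}
b_{[X,Y],Z}(fg,h)+b_{[Y,Z],X}(gh,f)+b_{[Z,X],Y}(hf,g)=0.
\end{equation}
Write $b=a+c$, where $a$ is antisymmetric and $c$ is symmetric in the two functions. Then $a$ is symmetric and $c$ is alternating in $X,Y$.

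Taking $g=1$ on the supports of $f$ and $h$ shows that $b_{[X,Y],Z}(f,h)+b_{[Y,Z],X}(h,f)$ depends only on the product $fh$. The antisymmetric part of this statement says that $a_{[X,Y],Z}=a_{X,[Y,Z]}$. Its symmetric part, together with the two cyclic permutations, shows that $c_{[X,Y],Z}(f,h)$ depends only on $fh$. As $\s$ is topologically perfect, $c_{X,Y}(f,h)=\beta_{X,Y}(fh)$ for all $X,Y$, with $\beta_{X,Y}$ a distribution.

Returning to \eqref{eq:coc} and using perfectness again, we find for each $a=a_{X,Y}$ a distribution $\ell$ with
\[ a(fg,h)+a(gh,f)+a(hf,g)=\ell(fgh). \]
Equivalently, $\Lambda(f,h):=a(f,h)-\ell(fh)$ satisfies $\Lambda(f,gh)=\Lambda(fg,h)+\Lambda(fh,g)$. For $f$ supported in a chart, this Leibniz rule gives $\Lambda(f,h)=\sum_j\Lambda(f\partial_jh,x^j)$, first when $h$ is polynomial near the support of $f$ and then for all $h$ by continuity. Hence $\Lambda(f,h)=\lambda_{X,Y}(f\,dh)$ for a current $\lambda_{X,Y}$, and $a_{X,Y}(f,h)=\frac12\lambda_{X,Y}(f\,dh-h\,df)$. The forms $f\,dh-h\,df$ span $\Omega^1_c(M)$, so $\lambda$ inherits bilinearity, symmetry and invariance from $a$.

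Finally, $\omega(D\xi,\eta)+\omega(\xi,D\eta)=\omega(\bm d,[\xi,\eta])$. For $\xi=fX$ and $\eta=hY$, the right-hand side is symmetric in $f$ and $h$. Thus $a(vf,h)+a(f,vh)=0$, which means that $\lambda_{X,Y}\circ L_v=0$.
\end{proof}

\begin{thebibliography}{AHM$^+$93}
\bibitem[AHM$^+$93]{AHMTT} S.~Albeverio, R.~H\o egh-Krohn, J.~Marion, D.~Testard and B.~Torr\'esani, \emph{Noncommutative Distributions}, Marcel Dekker, 1993.
\bibitem[BSM90]{BSM} D.~Buchholz and H.~Schulz-Mirbach, Haag duality in conformal quantum field theory, \emph{Rev. Math. Phys.} 2 (1990), 105--125.
\bibitem[JK89]{JK} H.~P.~Jakobsen and V.~G.~Kac, A new class of unitarizable highest weight representations of infinite-dimensional Lie algebras II, \emph{J. Funct. Anal.} 82 (1989), 69--90.
\bibitem[JN19]{JN19} B.~Janssens and K.-H.~Neeb, Projective unitary representations of infinite-dimensional Lie groups, \emph{Kyoto J. Math.} 59 (2019), 293--341.
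\bibitem[JN21]{JN} B.~Janssens and K.-H.~Neeb, Positive energy representations of gauge groups I: Localization, arXiv:2108.03501.
\bibitem[JW26]{JW} B.~Janssens and Z.~Wang, Central extensions for loop groups of area-preserving diffeomorphisms and their fuzzy sphere limits, arXiv:2603.06876.
\bibitem[Ne14]{Ne} K.-H.~Neeb, Semibounded unitary representations of double extensions of Hilbert--loop groups, \emph{Ann. Inst. Fourier} 64 (2014), 1823--1892.
\bibitem[NW08]{NW} K.-H.~Neeb and F.~Wagemann, The second cohomology of current algebras of general Lie algebras, \emph{Canad. J. Math.} 60 (2008), 892--922.
\bibitem[Ni22]{Ni} M.~Niestijl, Generalized positive energy representations of groups of jets, arXiv:2211.10390.
\bibitem[Ni23]{Ni2} M.~Niestijl, Holomorphic induction beyond the norm-continuous setting, with applications to positive energy representations, arXiv:2301.05129.
\bibitem[PS86]{PS} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford University Press, 1986.
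\bibitem[RS75]{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II}, Academic Press, 1975.
\bibitem[Sc60]{Sc} J.~R.~Schue, Hilbert space methods in the theory of Lie algebras, \emph{Trans. Amer. Math. Soc.} 95 (1960), 69--80.
\bibitem[Ta11]{Ta} Y.~Tanimoto, Ground state representations of loop algebras, \emph{Ann. Henri Poincar\'e} 12 (2011), 805--827.
\bibitem[TL99]{TL} V.~Toledano Laredo, Integrating unitary representations of infinite-dimensional Lie groups, \emph{J. Funct. Anal.} 161 (1999), 478--508.
\bibitem[To87]{To} B.~Torr\'esani, Unitary positive energy representations of the gauge group, \emph{Lett. Math. Phys.} 13 (1987), 7--15.
\end{thebibliography}

\end{document}
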